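\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vm}{\mathbf m}
\newcommand{\vv}{\mathbf v}
\newcommand{\vh}{\mathbf h}
\newcommand{\vS}{\mathbb S}
\newcommand{\Id}{\mathbb I}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\OT}{\Omega_T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\pf}{\noindent{\it Proof.~}}
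\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}{Definition}

\title{\bf Global weak solutions for a viscous Baer--Nunziato system\\
with pressure relaxation and small adiabatic exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global weak solutions of the viscous one-velocity Baer--Nunziato
system with pressure relaxation in a bounded domain of $\R^3$. If both adiabatic
exponents exceed $9/8$, the data may be arbitrary with finite energy, vacuum and
pure phases included. If only one exponent exceeds $9/8$, the other may be any
number greater than $1$, provided the initial mass fraction of the stiffer phase
has a finite negative moment of explicit order. The solutions satisfy the energy
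inequality with the relaxation dissipation, and they contain neither a Young
measure nor a concentration defect. Weak solutions were known for
$\gamma^\pm\ge9/5$, and measure-valued solutions for $\gamma^\pm>1$. The proof
combines a local estimate of the momentum in a negative Sobolev space with an
effective viscous flux argument carried out in each phase separately.
\end{abstract}

\section{Introduction}\label{sec:intro}

When two compressible fluids are mixed on a scale too fine to resolve, the
interface between them is replaced by a volume fraction. In models of
Baer--Nunziato type \cite{BN} each fluid keeps its own pressure, and the volume
fraction responds to the difference of the two. We consider the viscous version
with one velocity,
\begin{subequations}\label{S}
\begin{align}
 \pt R+\Div(R\vu)&=0,\\
 \pt Q+\Div(Q\vu)&=0,\\
 \pt((R+Q)\vu)+\Div((R+Q)\vu\otimes\vu)+\nabla p&=\Div\vS(\nabla\vu),\label{Su}\\
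 \pt\alpha+\vu\cdot\nabla\alpha
 &=\frac{\alpha(1-\alpha)}{\lambda+2\mu}\big(p_+(\vr_+)-p_-(\vr_-)\big).\label{Sa}
\end{align}
\end{subequations}
Here $\alpha\in[0,1]$ is the volume fraction, $R=\alpha\vr_+$ and
$Q=(1-\alpha)\vr_-$ are the partial masses, $\vS$ is the Newtonian stress with
viscosities $\mu,\lambda$, and
\[
 p=\alpha p_+(\vr_+)+(1-\alpha)p_-(\vr_-),\qquad
 p_\pm(z)=z^{\gamma^\pm},\qquad\gamma^\pm>1.
\]
Relaxation laws of the form \eqref{Sa} arise from the propagation of density
oscillations in viscous flows \cite{Hi,BrHu,BrHi}.

The energy of \eqref{S} prevents neither oscillations of $(\alpha,R,Q)$ nor
concentration of the pressure and of the kinetic energy. Chaudhuri, Pokorn\'y and
Zatorska \cite[Theorem 3.2]{CPZ} constructed, for all $\gamma^\pm>1$, dissipative
measure-valued solutions, in which these effects are recorded by a Young measure
and by a defect in \eqref{Su}. Our aim is to obtain solutions in which both are
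absent, for exponents as small as possible.

\medskip
\noindent\textbf{Relation to existing theories.}
For \eqref{S} itself, the closest result is due to Burtea and Zatorska \cite{BZ}.
They obtain global weak solutions for $\gamma^\pm\ge9/5$, with positive initial
phase densities and initial velocity in $W^{1,2}_0$, as limits of flows in which
the two fluids are segregated. Those flows come from the theory of the two-fluid
system with additive pressure \cite{VWY,Wen}. The leading exponent is also at
least $9/5$ in the work \cite{NP} on algebraic closures.

For $\alpha\equiv1$ and $Q\equiv0$, system \eqref{S} is the isentropic
Navier--Stokes system. There the classical ranges are $\gamma\ge9/5$ \cite{Lions}
and $\gamma>3/2$ \cite{FNP}. Hong, Peng and Zhu \cite{HPZ} recently reached
$\gamma>4/3$ on the torus, and Liu and Zhang \cite{LZ} reached $\gamma>9/8$ in
$\R^3$. Compactness for $\gamma>9/8$ is also derived in \cite{NU} from determinant
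and averaging bounds. These single-fluid results do not apply to \eqref{S}, whose
pressure is not a function of the total density.

\medskip
\noindent\textbf{Main results and novelty.}
Theorem~\ref{t:ex} gives a global weak solution of \eqref{S} with no-slip boundary
condition in two cases.
\begin{itemize}
\item Both exponents exceed $9/8$, and the data are arbitrary with finite energy.
This lowers the threshold $9/5$ of \cite{BZ} to the single-fluid threshold of
\cite{LZ}.
\item One exponent exceeds $9/8$, the other is \emph{any} number greater than $1$,
and the initial mass fraction of the stiffer phase satisfies the moment condition
\eqref{moment}. The softer fluid may then lie below the single-fluid threshold.
The two partial masses need not be comparable.
\end{itemize}
In the first case the set of weak solutions is also weakly sequentially stable
(Theorem~\ref{t:stab}).

The proof has two parts. The first excludes concentrations. If $J_r$ denotes
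mollification in space at scale $r$, $\zeta$ is an interior cut-off and
$\vm=(R+Q)\vu$, we show that
\begin{equation}\label{intro-key}
 \int\!\!\int J_r(\zeta p)\,|J_r(\zeta\vm)|^{1/2}\,dx\,dt\le C_\ep r^{-1/2-\ep}
 \qquad(\ep>0).
\end{equation}
In both cases above, this bounds $\zeta\vm$ in $L^2_tH^{-s}_x$ for some $s<1$. The
strategy is that of Liu and Zhang \cite{LZ}. They use a projected determinant
inequality, in the spirit of Serre's compensated integrability \cite{Se}, to
obtain such a momentum bound, and they show that the bound suffices for the
effective viscous flux argument. We give a complete proof of \eqref{intro-key}. It
is local, it assumes no constitutive law for $p$, and it needs no covering
argument. The absence of a constitutive law is what allows one phase to control
concentrations of the other.

The second part excludes oscillations of the density within each phase. We take
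from \cite{BZ} the approximation by segregated flows, the phasewise use of
Chebyshev's inequality and the splitting of the dissipation between the phases.
The solutions in \cite{BZ} are limits of segregated flows with square-integrable
densities. Here the densities are only known to be slightly better than
integrable, and segregation is incompatible with \eqref{moment}. We therefore
prove compactness directly in the class of solutions of \eqref{S}. The
dissipation, including its relaxation part, bounds the variance of each phase
pressure, and this bound plays the role of Feireisl's oscillation defect estimate
\cite{Fe}.

We do not reach the whole range $\gamma^\pm>1$. Our results say nothing when both
exponents are at most $9/8$, or when one of them is and \eqref{moment} fails. The
remaining cases contain the Navier--Stokes system with $\gamma\le9/8$.

\medskip
\noindent\textbf{Organization of the paper.}
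Section~\ref{sec:form} rewrites the system in a form symmetric in the phases, and
Section~\ref{sec:main} contains the definition of weak solutions and the theorems.
The momentum estimate is proved in Section~\ref{sec:mom} and the compactness
result in Section~\ref{sec:comp}. The solutions are constructed in
Section~\ref{sec:constr}.

\section{Formulation of the problem}\label{sec:form}

Let $\Omega\subset\R^3$ be a bounded domain of class $C^3$, let $T>0$ be arbitrary,
and put $\OT=(0,T)\times\Omega$. Functions on $\Omega$ are extended by zero, and
$H^s=H^s(\R^3)$. We abbreviate $L^p(0,T;X)$ to $L^pX$. We assume
\[
 \vS(\nabla\vu)=\mu(\nabla\vu+\nabla^T\vu)+\lambda\Div\vu\,\Id,\qquad
 \mu>0,\quad\lambda+\tfrac23\mu\ge0,\qquad\vu|_{\partial\Omega}=0,
\]
and write $\nu=\lambda+2\mu$. Set
\[
 \alpha_+=\alpha,\quad\alpha_-=1-\alpha,\quad R_+=R,\quad R_-=Q,\quad
 \vr=R+Q,\quad\vm=\vr\vu.
\]
A state $(\alpha,R,Q)$ is \emph{admissible} if $0\le\alpha\le1$, $R_\pm\ge0$, and
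$R_\pm=0$ where $\alpha_\pm=0$. Its phase densities are
$\vr_\pm=R_\pm/\alpha_\pm$, with $\vr_\pm=0$ where $\alpha_\pm=0$.

The construction uses an artificial pressure. We fix
$\beta>\max\{6,\gamma^+,\gamma^-\}$ and consider, for $\delta\in[0,1]$,
\begin{equation}\label{laws}
 p_\pm(z)=z^{\gamma^\pm}+\delta z^\beta,\qquad
 H_\pm(z)=\frac{z^{\gamma^\pm}}{\gamma^\pm-1}+\frac{\delta z^\beta}{\beta-1}.
\end{equation}
The original system corresponds to $\delta=0$. The pressure
$p=\sum_\pm\alpha_\pm p_\pm(\vr_\pm)$ satisfies
\begin{equation}\label{plow}
 R^{\gamma^+}+Q^{\gamma^-}+\delta(R^\beta+Q^\beta)\le p
 \le\beta\sum_\pm\alpha_\pm H_\pm(\vr_\pm).
\end{equation}

Define the effective viscous flux and the expansion rates of the phases by
\begin{equation}\label{Theta}
 F=\nu\Div\vu-p,\qquad\Theta_\pm=\frac{F+p_\pm(\vr_\pm)}{\nu},
\end{equation}
and let $\cL f=\pt f+\Div(f\vu)$. Since
$p_+(\vr_+)-p=(1-\alpha)(p_+(\vr_+)-p_-(\vr_-))$, equation \eqref{Sa} is equivalent
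to each of the two equations $\cL\alpha_\pm=\alpha_\pm\Theta_\pm$. Combining these
with $\cL R_\pm=0$ gives, for smooth solutions,
\begin{equation}\label{ren}
 \cL\big(\alpha_\pm b(\vr_\pm)\big)=\alpha_\pm\tilde b(\vr_\pm)\Theta_\pm,\qquad
 \tilde b(z):=b(z)-zb'(z).
\end{equation}
For $\vu\in W^{1,2}_0(\Omega)$ the total dissipation can be written in two ways:
\begin{equation}\label{diss}
\begin{split}
 D&:=\int_\Omega\Big(\vS(\nabla\vu):\nabla\vu
 +\frac{\alpha(1-\alpha)}{\nu}\big(p_+(\vr_+)-p_-(\vr_-)\big)^2\Big)dx\\
 &=\int_\Omega\Big(\mu|\curl\vu|^2+\nu\sum_\pm\alpha_\pm\Theta_\pm^2\Big)dx.
\end{split}
\end{equation}
In particular $D\ge\mu\|\nabla\vu\|_{L^2}^2$. The energy is
\[
 E=\int_\Omega\Big(\frac{|\vm|^2}{2\vr}+\sum_\pm\alpha_\pm H_\pm(\vr_\pm)\Big)dx.
\]
\emph{Finite-energy data} consist of a measurable admissible state
$(\alpha_0,R_0,Q_0)$ and a momentum $\vm_0$, vanishing where $\vr_0=R_0+Q_0$
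vanishes, whose energy $E_0$ is finite.

\section{Definitions and main results}\label{sec:main}

\subsection{Finite-energy weak solutions}

We say that $\cL f=g$ \emph{with initial value} $f_0$ if $f,f\vu,g\in L^1(\OT)$ and
\[
 \int_{\OT}(f\pt\varphi+f\vu\cdot\nabla\varphi+g\varphi)\,dx\,dt
 +\int_\Omega f_0\varphi(0)\,dx=0
 \qquad\text{for all }\varphi\in C^1_c([0,T)\times\R^3).
\]
Let $\cB$ be the set of $b\in C^1([0,\infty))$ that are constant for large
arguments.

\begin{df}\label{def}
A quadruple $(\alpha,R,Q,\vu)$ is a weak solution of \eqref{S}, with the laws
\eqref{laws} and finite-energy data $(\alpha_0,R_0,Q_0,\vm_0)$, if
$(\alpha,R,Q)$ is admissible a.e., $\vu\in L^2(0,T;W^{1,2}_0(\Omega;\R^3))$, and the
following hold.
\begin{itemize}
\item For a.e. $\tau\in(0,T)$,
\begin{equation}\label{EI}
 E(\tau)+\int_0^\tau D\,dt\le E_0.
\end{equation}
\item $\cL R=0$ and $\cL Q=0$, with initial values $R_0$ and $Q_0$.
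\item For every $b\in\cB$, both equations \eqref{ren} hold with initial values
$\alpha_{\pm,0}b(\vr_{\pm,0})$.
\item For all $\boldsymbol\varphi\in C^1_c([0,T)\times\Omega;\R^3)$,
\begin{equation}\label{mom}
 \int_{\OT}\Big(\vm\cdot\pt\boldsymbol\varphi
 +\big(\vm\otimes\vu+p\,\Id-\vS(\nabla\vu)\big):\nabla\boldsymbol\varphi\Big)dx\,dt
 +\int_\Omega\vm_0\cdot\boldsymbol\varphi(0)\,dx=0.
\end{equation}
\end{itemize}
\end{df}

The choice $b=1$ in \eqref{ren} is the weak form of \eqref{Sa}. Its right-hand side
lies in $L^2(\OT)$ by \eqref{diss} and \eqref{EI}.

\subsection{Global existence}

\begin{thm}\label{t:ex}
Let $\delta=0$ and $\gamma^\pm>1$, and let $(\alpha_0,R_0,Q_0,\vm_0)$ be
finite-energy data. Assume one of the following:
\begin{itemize}
\item[\rm(i)] $\gamma^+>9/8$ and $\gamma^->9/8$;
\item[\rm(ii)] $\gamma^+>9/8$ and
\begin{equation}\label{moment}
 \int_{\{\vr_0>0\}}\vr_0\Big(\frac{R_0}{\vr_0}\Big)^{-\kappa}dx<\infty
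 \qquad\text{for some }\kappa>\frac{4\gamma^+}{8\gamma^+-9}.
\end{equation}
\end{itemize}
Then \eqref{S} has a weak solution on $(0,T)\times\Omega$ with these data.
\end{thm}

The phases may of course be exchanged in (ii). Condition \eqref{moment} holds if
$Q_0\le CR_0$. If $\gamma^+>9/4$, one can take $\kappa<1$. For bounded $\vr_0$ the
mass fraction $R_0/\vr_0$ may then vanish linearly on a smooth surface.

\begin{rmk}\rm
For a weak solution, Lemma~\ref{l:chain} below gives the renormalized equation for
$b(\alpha)$, $b\in C^1([0,1])$. Hence the Dirac mass at
$(\alpha,R,Q,\vu,\frac12(\nabla\vu+\nabla^T\vu))$ is a dissipative measure-valued
solution in the sense of \cite[Definition 1]{CPZ}, with both defects equal to zero.
The weak--strong uniqueness argument of \cite{CPZ} therefore applies to it.
\end{rmk}

\subsection{Weak sequential stability}

We say that a sequence of finite-energy data \emph{converges} to finite-energy data
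$(\alpha_0,R_0,Q_0,\vm_0)$ if
\begin{equation}\label{data}
 \alpha_{\pm,0,n}b(\vr_{\pm,0,n})\wsto\alpha_{\pm,0}b(\vr_{\pm,0})
 \ \text{ in }L^\infty(\Omega),\qquad
 \vm_{0,n}\to\vm_0\ \text{ in }\mathcal D'(\Omega),\qquad E_{0,n}\to E_0
\end{equation}
for every bounded continuous $b$. The volume fractions are allowed to oscillate.

\begin{thm}\label{t:stab}
Let $\delta=0$ and $\gamma^\pm>9/8$. Let $(\alpha_n,R_n,Q_n,\vu_n)$ be weak
solutions whose data converge in the sense of \eqref{data}. Then there are a
subsequence and a weak solution $(\alpha,R,Q,\vu)$ with the limit data such that
\begin{equation}\label{conv}
 \vu_n\wto\vu\ \text{ in }L^2W^{1,2}_0,\qquad
 \alpha_{\pm,n}b(\vr_{\pm,n})\wsto\alpha_\pm b(\vr_\pm)\ \text{ in }L^\infty(\OT)
\end{equation}
for every bounded continuous $b$.
\end{thm}

\section{Estimate of the momentum}\label{sec:mom}

Fix $0\le\eta\in C_c^\infty(B_1)$ with $\int\eta=1$ and $\eta>0$ on
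$\overline{B_{1/2}}$. Let $J_r$ be convolution in $x$ with $r^{-3}\eta(\cdot/r)$.
Then
\begin{equation}\label{kernel}
 |J_rg|+r|\nabla J_rg|\le CJ_{2r}|g|.
\end{equation}

In this section no constitutive relation is used. We assume only that
$0\le\vr\le P$, that $\vm=\vr\vu$, and that for some matrix field $\vS$
\begin{equation}\label{hyp}
\begin{gathered}
 \pt\vr+\Div\vm=0,\qquad\pt\vm+\Div(\vm\otimes\vu+P\,\Id-\vS)=0
 \qquad\text{in }\mathcal D'(\OT),\\
 \big\|\vr|\vu|^2+P\big\|_{L^\infty L^1}+\|\vS\|_{L^2(\OT)}\le N.
\end{gathered}
\end{equation}
By \eqref{plow} and \eqref{EI}, every weak solution of \eqref{S} satisfies these
assumptions with $P=p+2$, and $N$ depends on the solution only through a bound for
$E_0$. We fix $\zeta\in C_c^\infty(\OT)$ with $0\le\zeta\le1$. Constants may depend
on $N,\zeta,\Omega,T$ and on the exponents that occur, but not on $r$.

\subsection{Determinants and averages along lines}

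The first lemma is Serre's inequality \cite{Se}, with his proof by optimal
transport and one additional term.

\begin{lemma}\label{l:det}
Let $\mathbb B,\mathbb G$ be smooth matrix fields and $\mathbf g$ a smooth vector
field, all compactly supported in the ball $B_L\subset\R^3$. Suppose that
$\mathbb B$ is symmetric and positive semidefinite and that
$\Div\mathbb B=\Div\mathbb G+\mathbf g$. Then, for $0<\ep<1/2$,
\[
 \Big(\int(\det\mathbb B)^{1/2}dx\Big)^{2/3}
 \le C(L,\ep)\big(\|\mathbf g\|_{L^1}+\|\mathbb G\|_{H^{1/2+\ep}}\big).
\]
\end{lemma}

\pf We may assume that $I=\int(\det\mathbb B)^{1/2}>0$. By Brenier's theorem
\cite{Br} there is a convex function $\psi$ on $\R^3$, with $|\nabla\psi|\le1$, whose
gradient pushes $I^{-1}(\det\mathbb B)^{1/2}dx$ to the normalized Lebesgue measure
on $B_1$. By \cite{McC}, the absolutely continuous part of its Hessian satisfies
$\det\nabla^2_{ac}\psi=|B_1|I^{-1}(\det\mathbb B)^{1/2}$ a.e. on
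$\{\det\mathbb B>0\}$. The singular part is positive semidefinite, and
$\mathbb B:\mathbb M\ge3(\det\mathbb B\det\mathbb M)^{1/3}$ for positive
semidefinite $\mathbb M$. Hence
\[
 3|B_1|^{1/3}I^{2/3}\le\int\mathbb B:d\nabla^2\psi
 =-\int\nabla\psi\cdot(\Div\mathbb G+\mathbf g)\,dx.
\]
The term with $\mathbf g$ is at most $\|\mathbf g\|_{L^1}$. Let $\chi\ge0$ be a
smooth cut-off equal to $1$ on $B_L$ and put $W=\chi\nabla\psi$. As measures,
$|\nabla^2\psi|\le\Delta\psi$, and $\int\chi\,d\Delta\psi\le\|\nabla\chi\|_{L^1}$.
So $W$ is bounded in $L^\infty\cap BV$ by $C(L)$, which gives
$\|W(\cdot+y)-W\|_{L^2}^2\le C\min\{|y|,1\}$. Therefore
$\|W\|_{H^{1/2-\ep}}\le C(L,\ep)$, and the term with $\mathbb G$ is at most
$C\|\mathbb G\|_{H^{1/2+\ep}}$. \qed

The viscous stress is only square integrable. The missing half derivative is
gained by integrating in time in a suitable Galilean frame. For $\vv\in\R^3$ put
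\[
 \cX_\vv g(x)=\int_\R g(t,x+t\vv)\,dt.
\]
The next lemma is the elementary case of velocity averaging \cite{GLPS}.

\begin{lemma}\label{l:av}
If $g\in L^2(\R\times\R^3)$ vanishes for $t\notin(0,T)$, there is $\vv$ with
$|\vv|\le1$ such that $\|\cX_\vv g\|_{H^{1/2}}\le C(T)\|g\|_{L^2}$.
\end{lemma}

\pf For every $\vv$ we have $\|\cX_\vv g\|_{L^2}\le T^{1/2}\|g\|_{L^2}$. The Fourier
transform of $\cX_\vv g$ is $\hat g(-\vv\cdot\xi,\xi)$, where $\hat g$ is the
space-time transform. Slicing the unit ball orthogonally to $\xi$ gives
\[
 \int_{|\vv|\le1}|\xi|\,|\hat g(-\vv\cdot\xi,\xi)|^2d\vv
 \le\pi\int_\R|\hat g(\tau,\xi)|^2d\tau.
\]
Integrate in $\xi$ and choose $\vv$ for which $\|\cX_\vv g\|_{\dot H^{1/2}}^2$ does not
exceed its mean. \qed

\subsection{The pressure--momentum inequality}

\begin{prop}\label{p:key}
Under \eqref{hyp}, for every $\ep>0$ and $0<r<1$,
\begin{equation}\label{key}
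 \int_0^T\!\!\int_{\R^3}J_r(\zeta P)\,|J_r(\zeta\vm)|^{1/2}\,dx\,dt\le Cr^{-1/2-\ep}.
\end{equation}
\end{prop}

\pf We may assume $\ep<1/2$. On $\R\times\R^3$ we have
\begin{equation}\label{loc}
 \pt(\zeta\vr)+\Div(\zeta\vm)=h_0,\qquad
 \pt(\zeta\vm)+\Div\big(\zeta(\vm\otimes\vu+P\,\Id-\vS)\big)=\vh,
\end{equation}
where $h_0=\vr\pt\zeta+\vm\cdot\nabla\zeta$ and
$\vh=\vm\pt\zeta+(\vm\otimes\vu+P\,\Id-\vS)\nabla\zeta$ are bounded in $L^1$.

\medskip
\noindent{\it Step 1. The averaged stress.} Choose $\vv$ by Lemma~\ref{l:av} for
$g=\zeta\vS$, write $\cX=\cX_\vv$, and set
\[
 \mathbb M=\zeta\big(\vr(\vu-\vv)\otimes(\vu-\vv)+P\,\Id\big),\qquad
 \mathbb B=J_{2r}\cX\mathbb M,\qquad P_*=J_{2r}\cX(\zeta P).
\]
By \eqref{loc},
\[
 (\pt+\vv\cdot\nabla)\big(\zeta\vr(\vu-\vv)\big)+\Div(\mathbb M-\zeta\vS)=\vh-h_0\vv.
\]
The operator $\cX$ annihilates the first term, so
$\Div\mathbb B=\Div J_{2r}\cX(\zeta\vS)+J_{2r}\cX(\vh-h_0\vv)$. All these fields are
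supported in a ball that depends only on $\Omega$ and $T$. Moreover
$\|J_{2r}\cX(\zeta\vS)\|_{H^{1/2+2\ep/3}}\le Cr^{-2\ep/3}$. Lemma~\ref{l:det} gives
$\int(\det\mathbb B)^{1/2}\le Cr^{-\ep}$. Every eigenvalue of $\mathbb B$ is at least
$P_*$, and the largest is at least $\frac13\tr\mathbb B$. Hence
\begin{equation}\label{det}
 \int\Big(P_*(\tr\mathbb B)^{1/2}+P_*^{3/2}\Big)dx\le Cr^{-\ep}.
\end{equation}

\noindent{\it Step 2. The momentum along a line.} For fixed $x$, the function
$t\mapsto J_r(\zeta\vm)(t,x+t\vv)$ has compact support. By \eqref{loc} its derivative
is the value at $(t,x+t\vv)$ of
\[
 -\Div J_r\big(\zeta(\vr\vu\otimes(\vu-\vv)+P\,\Id-\vS)\big)+J_r\vh.
\]
Since $|\vv|\le1$ and $\vr\le P$, we have
$\zeta(\vr|\vu||\vu-\vv|+P)\le C\tr\mathbb M$. Integrating in $t$ and using
\eqref{kernel}, we obtain
\begin{equation}\label{sup}
 r\,\mathop{\rm ess\,sup}_t|J_r(\zeta\vm)(t,x+t\vv)|\le C\big(\tr\mathbb B(x)+K(x)\big),
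 \qquad K=J_{2r}\cX|\zeta\vS|+rJ_{2r}\cX|\vh|.
\end{equation}
The first term of $K$ is bounded in $L^2$ and has bounded support. The second is
bounded in $L^{3/2}$, because $J_{2r}$ maps $L^1$ to $L^{3/2}$ with norm $C/r$. Thus
$\|K\|_{L^{3/2}}\le C$.

\medskip
\noindent{\it Step 3. Conclusion.} Replace $x$ by $x+t\vv$ in the integral in
\eqref{key}. By \eqref{sup} and \eqref{kernel} it is at most
\[
 Cr^{-1/2}\int P_*(\tr\mathbb B+K)^{1/2}dx
 \le Cr^{-1/2}\Big(\int P_*(\tr\mathbb B)^{1/2}dx
 +\|P_*\|_{L^{3/2}}\|K\|_{L^{3/2}}^{1/2}\Big).
\]
Now use \eqref{det}. \qed

\subsection{The fractional bound}

\begin{prop}\label{p:frac}
In addition to \eqref{hyp}, assume that
\begin{equation}\label{dom}
 \vr\le N\Psi^aP^\theta,\qquad\Psi\ge0,\qquad\|\Psi\|_{L^\infty L^1}\le N,
\end{equation}
where $a\ge0$, $\theta>0$ and $a+\theta\le1$. Then
\[
 \|\zeta\vm\|_{L^2H^{-s}}\le C\qquad\text{for every }
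 s>s_0:=\frac{12a+11\theta}{8+2\theta}.
\]
In particular, some $s<1$ is admissible if $12a+9\theta<8$.
\end{prop}

\pf Put $M=|J_r(\zeta\vm)|$, $e=J_r(\zeta\vr|\vu|^2)$ and $Y=J_r(\zeta P)M^{1/2}$. The
$L^\infty L^1$ bounds give $e+J_r(\zeta\Psi)\le Cr^{-3}$. By the Cauchy--Schwarz and
H\"older inequalities,
\[
 M^2\le J_r(\zeta\vr)\,e\le Cr^{-3a}\big(J_r(\zeta P)\big)^\theta e,
 \qquad\text{so that}\qquad M^{2+\theta/2}\le Cr^{-3a}Y^\theta e.
\]
Raise the last inequality to the power $4/(4+\theta)$ and apply H\"older's
inequality in space-time:
\[
 \int\!\!\int M^2\le Cr^{-\frac{12a}{4+\theta}}
 \Big(\int\!\!\int Y\Big)^{\frac{4\theta}{4+\theta}}
 \Big(\int\!\!\int e^{\frac4{4-3\theta}}\Big)^{\frac{4-3\theta}{4+\theta}}.
\]
The last integral is at most $Cr^{-9\theta/(4-3\theta)}$, since $e\le Cr^{-3}$ and
$\int\!\!\int e\le C$. Together with \eqref{key} this yields
$\int\!\!\int M^2\le Cr^{-2s_0-\ep}$ for every $\ep>0$. Multiply by $r^{2s-1}$ and
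integrate over $0<r<1$. The claim follows from Plancherel's theorem and
$\int_0^1r^{2s-1}|\hat\eta(r\xi)|^2dr\ge c(1+|\xi|)^{-2s}$. \qed

For $a=0$ and $\theta=1/\gamma$ we get $s_0=11/(8\gamma+2)$, which is less than $1$
exactly when $\gamma>9/8$. Near this threshold, $s_0$ is the exponent found in
\cite{LZ}.

\section{Compactness of weak solutions}\label{sec:comp}

In this section we prove the following statement, for arbitrary $\gamma^\pm>1$.

\begin{prop}\label{p:comp}
Let $(\alpha_n,R_n,Q_n,\vu_n)$ be weak solutions for the laws \eqref{laws} with
parameters $\delta_n\to\delta$. Suppose that their data converge in the sense of
\eqref{data}, where $E_{0,n}$ is formed with $\delta_n$ and $E_0$ with $\delta$.
Suppose also that, for some $s<1$,
\begin{equation}\label{frac}
 \sup_n\|\zeta\vm_n\|_{L^2H^{-s}}<\infty\qquad\text{for every }\zeta\in C_c^\infty(\OT).
\end{equation}
Then a subsequence converges, in the sense of \eqref{conv}, to a weak solution with
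parameter $\delta$ and the limit data.
\end{prop}

We fix $q\in(3,\infty)$ such that $\sigma:=1-3/q>s$, and put $q_*=2q/(q+2)$. We also
fix a smooth concave function $T_1$ with $T_1(z)=z$ on $[0,1]$ and $T_1(z)=2$ for
$z\ge3$, and set $T_k(z)=kT_1(z/k)$. Then $T_k\in\cB$, $T_k(z)\uparrow z$, and
$0\le\tilde T_k(z)\le z\mathbf 1_{\{z\ge k\}}$.

\subsection{Two auxiliary identities}

\begin{lemma}\label{l:chain}
Let $\vu\in L^2W^{1,2}_0$ and let $\mathcal C\subset[0,\infty)^2$ be a closed convex
set containing $0$. Let $f=(f_1,f_2)\in L^\infty L^2$ take values in $\mathcal C$
and satisfy $\cL f=g\in L^1(\OT)$ with initial value $f_0$.
\begin{itemize}
\item[\rm(a)] If $\Phi\in C^1(\mathcal C)$ has bounded gradient, then
\[
 \cL\Phi(f)=\nabla\Phi(f)\cdot g+\big(\Phi(f)-f\cdot\nabla\Phi(f)\big)\Div\vu.
\]
\item[\rm(b)] If $\Phi\in C^1([0,\infty)^2\setminus\{0\})$ is homogeneous of degree
one and $g=0$ where $f=0$, then $\cL\Phi(f)=\nabla\Phi(f)\cdot g$.
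\end{itemize}
In both cases the initial value is $\Phi(f_0)$.
\end{lemma}

\pf By the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL},
$\cL J_rf-J_rg\to0$ in $L^1((0,T)\times\R^3)$. The function $J_rf$ takes values in
$\mathcal C$, is smooth in $x$ and is absolutely continuous in $t$. Apply the
classical chain rule and let $r\to0$ to get (a). For (b), apply (a) to
$\Phi(f_1+\ep,f_2)$. By Euler's identity the coefficient of $\Div\vu$ is
$\ep\partial_1\Phi=O(\ep)$, and we let $\ep\to0$. \qed

The second identity is the effective viscous flux test of Lions, in the form used
in \cite[Section 2]{LZ}. Let $\cA=\nabla\Delta^{-1}$ and
$\cR_{ij}=\partial_i\partial_j\Delta^{-1}$ on $\R^3$. For $f,g$ supported in
$\overline\Omega$ we have
\begin{equation}\label{ops}
 \|\cA f\|_{L^\infty}\le C\|f\|_{L^q},\qquad
 \|\cA g\|_{H^\sigma}\le C\|g\|_{L^{q_*}},\qquad
 \|[w,\cR_{ij}]f\|_{H^\sigma}\le C\|w\|_{H^1}\|f\|_{L^q}.
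\end{equation}
The first two bounds follow from Sobolev embeddings. The third, in which
$[w,\cR_{ij}]f=w\cR_{ij}f-\cR_{ij}(wf)$, is the Coifman--Meyer type estimate
\cite[Theorem 10.28]{FN}. We also use the following fact:
\begin{equation}\label{BB}
 M\in L^1\cap H^{-1},\quad w\in H^1,\quad Mw\in L^1
 \qquad\Longrightarrow\qquad\av{M,w}_{H^{-1},H^1}=\int Mw\,dx.
\end{equation}
For bounded $w$ it follows by mollifying $w$, and in general by truncating $w$.

\begin{lemma}\label{l:flux}
Let $\vr,p\ge0$ and $\vu\in L^2W^{1,2}_0$ satisfy \eqref{Su} in $\mathcal D'(\OT)$,
where $p$ is any function and $\vr+\vr|\vu|^2+p\in L^\infty L^1$. Let
$\zeta\in C_c^\infty(\OT)$ and $\zeta\vm\in L^2H^{-\sigma}$. If $f\in L^\infty(\OT)$ and
$\cL f=g\in L^2(\OT)$, then, with summation over $i,j$,
\begin{equation}\label{flux}
\begin{split}
 \int_{\OT}\zeta Ff={}&\int_{\OT}\vh\cdot\cA f
 +2\mu\int_{\OT}u_i\partial_j\zeta\,(\cR_{ij}f-\delta_{ij}f)\\
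 &+\int_0^T\big\langle\zeta m_i,\ \cA_ig+[u_j,\cR_{ij}]f\big\rangle_{H^{-\sigma},H^\sigma}dt,
\end{split}
\end{equation}
where $F=\nu\Div\vu-p$ and
$\vh=\vm\pt\zeta+(\vm\otimes\vu+p\,\Id-\vS(\nabla\vu))\nabla\zeta$.
\end{lemma}

\pf The field $\zeta\cA J_rf$ is smooth in $x$, and
$\pt\cA_iJ_rf=J_r(\cA_ig-\cR_{ij}(u_jf))\in L^2L^\infty$. It is therefore an
admissible test function, and we obtain
\[
 \int_{\OT}\Big(\zeta m_i\big(J_r(\cA_ig+[u_j,\cR_{ij}]f)+c_{r,i}\big)
 +\zeta pJ_rf-\zeta\vS:\cR J_rf+\vh\cdot\cA J_rf\Big)=0,
\]
where $c_{r,i}=u_jJ_r\cR_{ij}f-J_r(u_j\cR_{ij}f)$. By \eqref{BB} the term containing
$\zeta m_i$ is a duality pairing. From
$\|\vu-\vu(\cdot-y)\|_{L^2}\le|y|\|\nabla\vu\|_{L^2}$ and H\"older's inequality,
\[
 r^{-1}\|c_{r,i}\|_{L^{q_*}}+\|\nabla c_{r,i}\|_{L^{q_*}}
 \le C\|\nabla\vu\|_{L^2}\|f\|_{L^q}.
\]
As $W^{1,q_*}(\R^3)\subset H^\sigma$, it follows that $c_{r,i}\wto0$ in $L^2H^\sigma$.
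The other terms converge as $r\to0$ by \eqref{ops} and dominated convergence.
Finally, $\cR_{ij}\partial_j(\zeta u_i)=\Div(\zeta\vu)$ gives
\[
 \int_{\OT}\zeta\vS:\cR f=\nu\int_{\OT}\zeta f\Div\vu
 -2\mu\int_{\OT}u_i\partial_j\zeta\,(\cR_{ij}f-\delta_{ij}f).
\]
This proves \eqref{flux}. \qed

\subsection{Passage to the limit in the transport terms}

We begin the proof of Proposition~\ref{p:comp}, passing to subsequences as needed.
The phases are treated in the same way, and we write the argument for the phase
$+$. Put
\[
 z_n=\vr_{+,n},\qquad\Theta_n=\Theta_{+,n},\qquad\gamma=\gamma^+,\qquad
 \pi_n(z)=z^\gamma+\delta_nz^\beta,\qquad\pi(z)=z^\gamma+\delta z^\beta.
\]
By \eqref{plow}, \eqref{diss} and \eqref{EI},
\begin{equation}\label{bounds}
 \big\|\vr_n|\vu_n|^2+p_n\big\|_{L^\infty L^1}+\|\vu_n\|_{L^2W^{1,2}_0}
 +\|\sqrt{\alpha_n}\,\Theta_n\|_{L^2(\OT)}\le C.
\end{equation}
Let $\vu_n\wto\vu$ and $\alpha_n\wsto\alpha$. Consider the measures on $[0,\infty)$
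that place the mass $\alpha_n(t,x)$ at the point $z_n(t,x)$. They are tight on
average, because $\alpha_nz_n^\gamma\le p_n$. Hence there are probability measures
$\mathcal V^+_{t,x}$ on $[0,\infty)$ such that
\begin{equation}\label{YM}
 \alpha_nb(z_n)\wsto\alpha\av b,\qquad\av b:=\int b(z)\,d\mathcal V^+_{t,x}(z),
\end{equation}
for all bounded continuous $b$. Where $\alpha=0$ we take the Dirac mass at $0$.
Since $\gamma>1$, we have $R_n\wto R=\alpha\vr_+$ with $\vr_+:=\av z$. Thus the limit
state is admissible. Moreover $\alpha\av\pi\in L^\infty L^1$, by truncation and
monotone convergence.

Let $b\in\cB$, $f_n=\alpha_nb(z_n)$ and $f=\alpha\av b$. By \eqref{ren} and
\eqref{bounds}, $g_n=\cL f_n$ is bounded in $L^2(\OT)$. So $\pt f_n$ is bounded in
$L^2H^{-1}$, and $\pt\cA f_n$ is bounded in $L^2L^2$. The Aubin--Lions--Simon lemma
gives
\begin{equation}\label{fconv}
 f_n\to f\ \text{ in }C([0,T];H^{-1}),\qquad
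 \cA f_n\to\cA f\ \text{ uniformly on }[0,T]\times\overline\Omega.
\end{equation}
It follows that $f_n\vu_n\wto f\vu$ and $g_n\wto g=\cL f$ in $L^2(\OT)$. The initial
value of $f$ is $\alpha_0b(\vr_{+,0})$, by \eqref{data}.

The sequence $R_n\vu_n$ is bounded in $L^\infty L^{2\gamma/(\gamma+1)}$, and
\[
 \int_{\OT}\alpha_n\big(z_n-T_k(z_n)\big)|\vu_n|
 \le\Big(\int_{\{z_n>k\}}R_n\Big)^{1/2}\Big(\int_{\OT}R_n|\vu_n|^2\Big)^{1/2}
 \le Ck^{(1-\gamma)/2}.
\]
Hence its weak limit is the limit of $\alpha\av{T_k}\vu$ as $k\to\infty$, which is
$R\vu$. Thus $\cL R=\cL Q=0$ with the prescribed initial values, and
$\vm_n\wto\vm=\vr\vu$. Since $|\vm|^2/\vr$ is convex and lower semicontinuous,
$\vr|\vu|^2\in L^\infty L^1$.

By the momentum equation, $\pt(\zeta\vm_n)$ is bounded in $L^2H^{-3}$. Together with
\eqref{frac} and $\sigma>s$ this gives
\begin{equation}\label{mconv}
 \zeta\vm_n\to\zeta\vm\quad\text{strongly in }L^2H^{-\sigma}.
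\end{equation}
Pairing with $\vu_n$ and using \eqref{BB}, we conclude that
$\vm_n\otimes\vu_n\to\vm\otimes\vu$ in $\mathcal D'(\OT)$.

\subsection{The pressure and the effective viscous flux}

\noindent{\it Step 1. Equi-integrability.} Apply Lemma~\ref{l:flux} to the $n$-th
solution, with $\zeta\ge0$ and $f_n=\alpha_nb(z_n)$, where $b(z)=T_k((1+z)^{1/q})$.
We have $|b|+|\tilde b|\le C(1+z)^{1/q}$ and
$\sqrt{\alpha_n}(1+z_n)^{1/q}\le(1+R_n)^{1/q}$. So, uniformly in $n$ and $k$, $f_n$ is
bounded in $L^\infty L^q$ and $g_n=\alpha_n\tilde b(z_n)\Theta_n$ is bounded in
$L^2L^{q_*}$. By \eqref{ops}, \eqref{frac} and \eqref{bounds}, the right-hand side of
\eqref{flux} is bounded uniformly in $n$ and $k$. Now \eqref{Theta} gives
\begin{equation}\label{Ff}
 \alpha_nb(z_n)\pi_n(z_n)=\nu\alpha_nb(z_n)\Theta_n-F_nf_n,
\end{equation}
and the first term on the right is bounded in $L^1(\OT)$. Letting $k\to\infty$, we
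find
\[
 \sup_n\int_{\OT}\zeta\,\alpha_n\pi_n(z_n)(1+z_n)^{1/q}\,dx\,dt<\infty.
\]
Since $\pi_n\to\pi$ locally uniformly, \eqref{YM} now implies
\begin{equation}\label{pconv}
 \alpha_nb(z_n)\pi_n(z_n)\wto\alpha\av{b\pi}\quad\text{in }L^1_{\rm loc}(\OT)
\end{equation}
for every bounded continuous $b$. The same holds for the other phase. Hence
$p_n\wto\overline p$ in $L^1_{\rm loc}(\OT)$, where
$\overline p=\sum_\pm\alpha_\pm\int p_\pm\,d\mathcal V^\pm\in L^\infty L^1$, and the
limit satisfies \eqref{mom} with the pressure $\overline p$. Test functions that do
not vanish at $t=0$ are allowed, because $\vm_n\otimes\vu_n$ and $p_n$ are bounded in
$L^\infty L^1$.

\medskip
\noindent{\it Step 2. Weak continuity of the flux.} Fix $b\in\cB$ and put
$F=\nu\Div\vu-\overline p$. Lemma~\ref{l:flux} applies both to the sequence and to
the limit, and each term on the right of \eqref{flux} converges.
\begin{itemize}
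\item The fields $\vh_n$ are bounded in $L^1$, have a common compact support and
converge to $\vh$ in distributions, while $\cA f_n\to\cA f$ uniformly.
\item By \eqref{fconv}, $\cR_{ij}f_n\to\cR_{ij}f$ in $C([0,T];H^{-1})$. This handles
the second term and shows that $[u_{n,j},\cR_{ij}]f_n\to[u_j,\cR_{ij}]f$ in
distributions.
\item By \eqref{ops}, the commutators and $\cA g_n$ therefore converge weakly in
$L^2H^\sigma$. They are paired with the strongly convergent sequence \eqref{mconv}.
\end{itemize}
Thus $F_nf_n\to Ff$ in $\mathcal D'(\OT)$. Define
\[
 \Theta(t,x,z)=\frac{F(t,x)+\pi(z)}{\nu}.
\]
From \eqref{Ff}, \eqref{pconv} and \eqref{bounds} we get
\begin{equation}\label{Tconv}
 \alpha_nb(z_n)\Theta_n\wto\alpha\av{b\,\Theta}\quad\text{in }L^2(\OT).
\end{equation}
By uniform approximation this holds for every continuous $b$ that is constant for
large arguments. In particular, the limit of \eqref{ren} is
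\begin{equation}\label{kin}
 \cL\big(\alpha\av b\big)=\alpha\av{\tilde b\,\Theta},\qquad
 \text{with initial value }\alpha_0b(\vr_{+,0}),\qquad b\in\cB.
\end{equation}

\noindent{\it Step 3. A second moment bound.} We claim that for every $\tau\le T$
\begin{equation}\label{var}
 \int_0^\tau\!\!\int_\Omega\alpha\av{\Theta^2}
 \le\liminf_{n\to\infty}\int_0^\tau\!\!\int_\Omega\alpha_n\Theta_n^2.
\end{equation}
Let $\nu\phi_k(t,x,z)=\max\{-k,\min\{F(t,x),k\}\}+\min\{\pi(z),k\}$. Checking the cases
$F<-k$, $|F|\le k$ and $F>k$ shows that $\phi_k$ always lies between $0$ and $\Theta$.
Hence $\phi_k^2\le2\phi_k\Theta-\phi_k^2$. Integrate the inequality
\[
 \alpha_n\big(2\phi_k(t,x,z_n)\Theta_n-\phi_k(t,x,z_n)^2\big)\le\alpha_n\Theta_n^2
\]
and pass to the limit by \eqref{YM} and \eqref{Tconv}. This bounds
$\int_0^\tau\!\int_\Omega\alpha\av{\phi_k^2}$ by the right-hand side of \eqref{var},
and Fatou's lemma proves the claim.

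\subsection{Absence of oscillations within each phase}

\noindent{\it Step 1. The mean density is renormalized.} We show that for $b\in\cB$
\begin{equation}\label{mean}
 \cL\big(\alpha b(\vr_+)\big)=\alpha\tilde b(\vr_+)\av\Theta,\qquad
 \text{with initial value }\alpha_0b(\vr_{+,0}).
\end{equation}
Put $t_k=\av{T_k}$, so that $t_k\uparrow\vr_+$. By \eqref{kin}, the bounded pair
$(\alpha,\alpha t_k)$ satisfies the assumptions of Lemma~\ref{l:chain}(b). Taking
$\Phi(f_1,f_2)=f_1b(f_2/f_1)$ gives
\begin{equation}\label{meank}
 \cL\big(\alpha b(t_k)\big)=\alpha\tilde b(t_k)\av\Theta
 +\alpha b'(t_k)\av{\tilde T_k\Theta},
\end{equation}
with initial value $\alpha_0b(T_k(\vr_{+,0}))$.

Suppose that $b'=0$ on $[M,\infty)$ and $k\ge2M$. At a point where $t_k\le M$,
Markov's inequality gives $\mathcal V^+([0,2M])\ge1/2$. Therefore
$|F|\le\pi(2M)+\sqrt2\,\nu\av{\Theta^2}^{1/2}$, and so
$\av{\pi^2}\le C_M(1+\av{\Theta^2})$. Since $0\le\tilde T_k\le k^{1-\gamma}\pi$, the last
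term in \eqref{meank} is bounded in absolute value by
\[
 C_bk^{1-\gamma}\alpha\big(1+\av{\Theta^2}\big).
\]
It tends to zero in $L^1(\OT)$ by \eqref{var}. Letting $k\to\infty$ proves
\eqref{mean}.

\medskip
\noindent{\it Step 2. Comparison of entropies.} For $k\ge1$ let
$L_k(z)=z\int_1^zT_k(y)y^{-2}dy$. This function is convex,
$L_k(z)\uparrow z\log z$ as $k\to\infty$, and $L_k(z)=c_kz+b_k(z)$, where $b_k$ is
constant for large $z$ and $\tilde b_k=-T_k$. Equations \eqref{kin} and \eqref{mean}
hold for $b_k$: use $b_k(\cdot+\ep)\in\cB$ and note that $\ep b_k'(\cdot+\ep)\to0$
uniformly. Subtract the two equations and integrate. The initial values cancel, and
so do the linear parts of $L_k$. For a.e. $\tau$ we obtain
\begin{align*}
 \int_\Omega\alpha\big(\av{L_k}-L_k(\vr_+)\big)(\tau)\,dx
 &=\int_0^\tau\!\!\int_\Omega\alpha\big(T_k(\vr_+)\av\Theta-\av{T_k\Theta}\big)\\
 &\le\int_0^\tau\!\!\int_\Omega\alpha\big(T_k(\vr_+)-t_k\big)\av\Theta.
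\end{align*}
The second line is Chebyshev's inequality, since $T_k$ and $\Theta$ are both
nondecreasing in $z$.

The last integrand tends to zero a.e. To dominate it, note that
\[
 |z-z'|\le1+|\pi(z)-\pi(z')|=1+\nu|\Theta(z)-\Theta(z')|.
\]
Averaging in $z$ and $z'$ gives
$|T_k(\vr_+)-t_k|\le\av{|z-\vr_+|}\le1+2\nu\av{|\Theta|}$. So the integrand is
dominated by $C\alpha(1+\av{\Theta^2})\in L^1(\OT)$. The integrand on the left is
nonnegative by Jensen's inequality. Fatou's lemma gives
$\alpha(\av{z\log z}-\vr_+\log\vr_+)=0$ a.e. By strict convexity,
$\mathcal V^+_{t,x}$ is the Dirac mass at $\vr_+(t,x)$.

\subsection{Conclusion of the proofs of Proposition~\ref{p:comp} and
Theorem~\ref{t:stab}}

Both $\mathcal V^+$ and $\mathcal V^-$ are Dirac masses. Hence \eqref{conv} holds,
$\overline p=\sum_\pm\alpha_\pm p_\pm(\vr_\pm)$, and \eqref{kin} is \eqref{ren}. It
remains to check \eqref{EI}. Integrate the inequality for the $n$-th solution against
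a nonnegative function of $\tau$. The kinetic energy is weakly lower semicontinuous
by convexity, and the potential energy by \eqref{YM} and truncation. For the
dissipation, use the second form in \eqref{diss}, weak lower semicontinuity of the
curl term, and \eqref{var} for both phases. Since $E_{0,n}\to E_0$, we obtain
\eqref{EI} for a.e. $\tau$. This proves Proposition~\ref{p:comp}. \qed

Now let $\gamma_*=\min\{\gamma^+,\gamma^-\}>9/8$. By \eqref{plow}, every weak solution
satisfies
\begin{equation}\label{casei}
 \vr\le2(p+2)^{1/\gamma_*}.
\end{equation}
Proposition~\ref{p:frac} with $a=0$ and $\theta=1/\gamma_*$ gives \eqref{frac}. So
Theorem~\ref{t:stab} follows from Proposition~\ref{p:comp}. \qed

\section{Construction of weak solutions}\label{sec:constr}

We take three limits in turn. The first removes an artificial diffusion and produces
segregated flows. The second mixes the phases at fixed $\delta>0$. The third removes
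the artificial pressure.

\subsection{Approximation scheme}

Fix $\delta>0$, bounded functions $\vr_{\pm,0}\ge0$ and $\vu_0$, and a characteristic
function $\chi$. Consider the segregated data
\begin{equation}\label{seg}
 \alpha_0=\chi,\qquad R_0=\chi\vr_{+,0},\qquad Q_0=(1-\chi)\vr_{-,0},\qquad
 \vm_0=(R_0+Q_0)\vu_0.
\end{equation}
Approximate $R_0,Q_0,\vu_0$ boundedly and a.e. by smooth data, where the densities are
positive with zero normal derivative and the velocity has compact support. With these
data we solve
\begin{equation}\label{approx}
\begin{gathered}
 \cL R_\ep=\ep\Delta R_\ep,\qquad\cL Q_\ep=\ep\Delta Q_\ep,\qquad\vr_\ep=R_\ep+Q_\ep,\\
 \pt(\vr_\ep\vu_\ep)+\Div(\vr_\ep\vu_\ep\otimes\vu_\ep)+\nabla\Pi_\ep
 +\ep\nabla\vr_\ep\cdot\nabla\vu_\ep=\Div\vS(\nabla\vu_\ep),\\
 \Pi_\ep=R_\ep^{\gamma^+}+Q_\ep^{\gamma^-}+\delta\vr_\ep^\beta.
\end{gathered}
\end{equation}
Here $\cL$ is formed with $\vu_\ep$, the densities satisfy Neumann conditions, and
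$\vu_\ep$ vanishes on the boundary.

We use the following standard facts; see \cite[Sections 2 and 3]{FNP} for one density
and \cite[Sections 3 and 4]{VWY} for the two-density scheme \eqref{approx}. The
problem has a weak solution with $R_\ep,Q_\ep\ge0$. It satisfies the energy inequality
with the viscous dissipation and the potential
\begin{equation}\label{pot}
 \frac{R_\ep^{\gamma^+}}{\gamma^+-1}+\frac{Q_\ep^{\gamma^-}}{\gamma^--1}
 +\frac{\delta\vr_\ep^\beta}{\beta-1}.
\end{equation}
Along a subsequence $\ep\to0$,
\[
 (R_\ep,Q_\ep)\wto(R,Q)\ \text{ in }L^{\beta+1}(\OT),\qquad
 \Pi_\ep\wto\overline\Pi\ \text{ in }L^{1+1/\beta}(\OT),\qquad
 \vu_\ep\wto\vu\ \text{ in }L^2W^{1,2}_0,
\]
and $\vr_\ep\vu_\ep\wto\vr\vu$. The limit satisfies $R,Q\in L^\infty L^\beta$,
$\cL R=\cL Q=0$ with the data \eqref{seg}, and \eqref{mom} with the pressure
$\overline\Pi$. Denoting weak limits by bars, we have moreover
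\begin{gather}
 \nu\big(\overline{\vr\Div\vu}-\vr\Div\vu\big)
 =\lim_{\ep\to0}\Pi_\ep\vr_\ep-\overline\Pi\vr\quad\text{in }\mathcal D'(\OT),\label{evf}\\
 \int_\Omega\big(\overline{\vr\log\vr}-\vr\log\vr\big)(\tau)\,dx
 \le\int_0^\tau\!\!\int_\Omega\big(\vr\Div\vu-\overline{\vr\Div\vu}\big)
 \quad\text{for a.e. }\tau.\label{ent}
\end{gather}
The proofs of \eqref{evf} and \eqref{ent} involve only the total density, the velocity
and the bounds $\delta\vr_\ep^\beta\le\Pi_\ep\le C(1+\vr_\ep^\beta)$. The constants
depend on the data only through the energy.

\subsection{Passage to the limit $\ep\to0$}

\begin{lemma}\label{l:seg}
For $\delta>0$ and data of the form \eqref{seg}, system \eqref{S} has a weak solution.
\end{lemma}

\pf {\it Step 1. Segregation.} Approximate the limit velocity $\vu$ strongly in
$L^2W^{1,2}_0$ by fields in $C_c^\infty(\OT)$, and transport $\chi$ along their flows. A
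weak-$*$ limit $\alpha$ takes values in $[0,1]$ and satisfies
$\cL\alpha_\pm=\alpha_\pm\Div\vu$, with $\alpha_+(0)=\chi$ and $\alpha_-(0)=1-\chi$.
Lemma~\ref{l:chain}(a), with $\mathcal C=[0,1]\times[0,\infty)$ and $\Phi=f_1b(f_2)$,
gives
\begin{equation}\label{segren}
 \cL\big(\alpha_\pm b(Z)\big)=\alpha_\pm\tilde b(Z)\Div\vu,\qquad
 Z\in\{R,Q\},\quad b\in\cB.
\end{equation}
Take the sign $+$, $Z=Q$ and $b=T_k$. The initial value vanishes, so
\[
 \int_\Omega\alpha T_k(Q)(\tau)\,dx\le\int_{\{Q\ge k\}}Q|\Div\vu|\,dx\,dt\longrightarrow0
 \qquad(k\to\infty).
\]
Thus $\alpha Q=0$, and in the same way $(1-\alpha)R=0$. So $\alpha=1$ where $R>0$,
$\alpha=0$ where $Q>0$, and $RQ=0$.

\medskip
\noindent{\it Step 2. Strong convergence.} Nonnegative functions that converge weakly
to zero converge strongly in $L^1$. Hence $Q_\ep\to0$ on $\{Q=0\}$ and $R_\ep\to0$ on
$\{Q>0\}$, in $L^1$ and, by interpolation, in $L^\beta$. Let $\pi(t,x,z)$ be $p_+(z)$ on
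$\{Q=0\}$ and $p_-(z)$ on $\{Q>0\}$. Then $\Pi_\ep-\pi(t,x,\vr_\ep)\to0$ in $L^1(\OT)$.
Since $\pi$ is increasing in $z$, Chebyshev's inequality for the Young measure of
$\vr_\ep$ gives
\[
 \lim_{\ep\to0}\Pi_\ep\vr_\ep\ge\overline{\Pi\,T_k(\vr)}
 \ge\overline\Pi\;\overline{T_k(\vr)}.
\]
Letting $k\to\infty$ shows that the right-hand side of \eqref{evf} is nonnegative. By
\eqref{ent} and strict convexity, $\vr_\ep\to\vr$ in $L^1(\OT)$. Consequently
$R_\ep\to R$ and $Q_\ep\to Q$ in $L^1(\OT)$, and $\overline\Pi=p_+(R)+p_-(Q)$.

\medskip
\noindent{\it Step 3. Identification.} By Step 1 the state $(\alpha,R,Q)$ is
admissible, with $\vr_+=R$ and $\vr_-=Q$. Its pressure is $p=p_+(R)+p_-(Q)$, and
$\alpha_\pm\Theta_\pm=\alpha_\pm\Div\vu$. So \eqref{mom} holds, and \eqref{ren} follows
from \eqref{segren}. The relaxation term in \eqref{diss} vanishes, and the limit of
\eqref{pot} equals $\sum_\pm\alpha_\pm H_\pm(\vr_\pm)$. Hence \eqref{EI} follows by lower
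semicontinuity. \qed

\subsection{Mixing of the phases}

\begin{lemma}\label{l:mix}
Let $\delta>0$ and $0\le\alpha_0\le1$, and let $\vr_{\pm,0}\ge0$ and $\vu_0$ be bounded.
Then \eqref{S} has a weak solution with the data $\alpha_0$,
$R_{\pm,0}=\alpha_{\pm,0}\vr_{\pm,0}$, $\vm_0=\vr_0\vu_0$. For $\kappa>0$ let
$\Psi=\vr^{1+\kappa}R^{-\kappa}$, with $\Psi=0$ where $\vr=0$, and define $\Psi_0$ in the
same way from the data. Then
\begin{equation}\label{Psi}
 \int_\Omega\Psi(\tau)\,dx=\int_\Omega\Psi_0\,dx\qquad\text{for a.e. }\tau.
\end{equation}
\end{lemma}

\pf Choose characteristic functions $\chi_n\wsto\alpha_0$, and take the solutions of
Lemma~\ref{l:seg} with $\chi=\chi_n$. The initial energy density and $\vm_{0,n}$ are
affine in $\chi_n$, so \eqref{data} holds. By \eqref{plow},
$\vr_n\le C_\delta(p_n+2)^{1/\beta}$. Proposition~\ref{p:frac} with $a=0$ and
$\theta=1/\beta$ gives \eqref{frac}, and Proposition~\ref{p:comp} with $\delta_n=\delta$
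gives the solution.

Since $R,Q\in L^\infty L^\beta\subset L^\infty L^2$, Lemma~\ref{l:chain}(b) applies to
$f=(R,Q)$ and $\Phi=\vr^{1+\kappa}(R+\vr/j)^{-\kappa}$ for $j\in\mathbb N$. It shows that
$\int_\Omega\Phi\,dx$ is conserved. Monotone convergence as $j\to\infty$ gives
\eqref{Psi}. \qed

\subsection{Passage to the limit $\delta\to0$ and conclusion of the proof of
Theorem~\ref{t:ex}}

Take the data of Theorem~\ref{t:ex}, and put $\vu_0=\vm_0/\vr_0$ where $\vr_0>0$ and
$\vu_0=0$ elsewhere. Let $\delta_n\downarrow0$ and
\[
 G_n=\big\{\vr_{+,0}+\vr_{-,0}+|\vu_0|\le\delta_n^{-1/(2\beta)}\big\}.
\]
Apply Lemma~\ref{l:mix} with the parameter $\delta_n$, the volume fraction $\alpha_0$,
the phase densities $\mathbf 1_{G_n}\vr_{\pm,0}$ and the velocity $\mathbf 1_{G_n}\vu_0$.
The artificial part of the initial energy is at most $C\delta_n^{1/2}$. So \eqref{data}
holds by dominated convergence. By Proposition~\ref{p:comp}, it only remains to verify
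\eqref{frac} for the resulting solutions. They satisfy \eqref{hyp} with $P_n=p_n+2$,
uniformly in $n$.

In case (i), \eqref{casei} holds for every $n$, and Proposition~\ref{p:frac} gives
\eqref{frac}.

In case (ii), we have $\Psi_{0,n}=\mathbf 1_{G_n}\Psi_0$. By \eqref{Psi} and
\eqref{moment}, $\Psi_n$ is bounded in $L^\infty L^1$. In particular $R_n>0$ a.e. on
$\{\vr_n>0\}$, and \eqref{plow} gives
\[
 \vr_n=\Psi_n^{\frac1{1+\kappa}}R_n^{\frac\kappa{1+\kappa}}\le\Psi_n^aP_n^\theta,\qquad
 a=\frac1{1+\kappa},\qquad\theta=\frac{\kappa}{(1+\kappa)\gamma^+}.
\]
This is \eqref{dom}, with $a+\theta\le1$. The condition $12a+9\theta<8$ reads
$\kappa(8-9/\gamma^+)>4$, which is the assumption on $\kappa$ in \eqref{moment}.
Proposition~\ref{p:frac} again gives \eqref{frac}, and Theorem~\ref{t:ex} is proved.
\qed

\end{document}
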